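\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
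\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title[The Atiyah Conjecture for Hecke algebras]
{The Atiyah Conjecture for Hecke algebras of reductive $p$-adic groups and of affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Strong Atiyah Conjecture, in its center-valued form, for the Hecke algebra of
every connected reductive $p$-adic group, and for the Iwahori--Hecke algebra of every affine
Coxeter group with arbitrary positive parameters. The second result persists under
amalgamation along finite special subgroups. It implies that the weighted $L^2$-Betti numbers
of these Coxeter groups are piecewise rational in the square roots of the parameters. The
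proof combines the generation of the projective class group by cell stabilizers with a
triangularity property of Euler characteristics along the Plancherel decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Our two main results come first, and the terms in them are defined afterwards.

\begin{theorem}[Main Theorem for $p$-adic groups]\label{the:padic}
Let $G$ be the group of rational points of a connected reductive group over a
non-Archimedean local field of any characteristic. Let $K\subseteq G$ be a compact open
subgroup and let $a$ be a matrix over $\calh(G,K)$. Then
\begin{enumerate}
\item\label{padic:stable} There is an isomorphism of unitary $G$-representations
\[
\ker(a)\oplus\Pi_-\cong\Pi_+,
\]
where $\Pi_+$ and $\Pi_-$ are finite sums of representations induced from
finite-dimensional representations of compact open subgroups;
\item\label{padic:dim} We have $\dim\ker(a)\in\Lambda(G)$. If $K$ is fixed and $a$ varies,
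these dimensions generate a cyclic group;
\item\label{padic:betti} The $L^2$-Betti numbers of every cocompact $G$-$CW$-complex with
compact open isotropy groups lie in $\Lambda(G)$;
\item\label{padic:mass} For every Plancherel component $\Theta$ we have
$\int_\Theta\dim_\IC(\pi^K)\,d\mu_{\mathrm{Pl}}(\pi)\in\Lambda(G)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Main Theorem for Coxeter groups]\label{the:coxeter}
Let $(W,S)$ be a Coxeter system in the class $\calc$, for instance an affine one. Let $q$ be
a multiparameter and let $a$ be a matrix over $\calh(W,q)$. Then
\begin{enumerate}
\item\label{cox:stable} The class of $\ker(a)$ in $K_0(\caln(W,q))$ is an integral linear
combination of classes of projections in the algebras $\calh(W_J,q)$ with $J$ spherical;
\item\label{cox:dim} We have $\dim\ker(a)\in\Lambda_q(W)$;
\item\label{cox:rational} Let $\calu$ be a proper cocompact reflection complex for $W$. The
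space of multiparameters contains finitely many open semi-algebraic sets with dense union, on
each of which $q\mapsto b^i_q(\calu)$ is a fixed integral linear combination of the
functions $1/c_\chi(q)$.
\end{enumerate}
\end{theorem}

Fix a Haar measure on $G$. The \emph{Hecke algebra} $\calh(G)$ is the convolution algebra of
locally constant compactly supported complex functions. It has the involution
$f^*(g)=\overline{f(g^{-1})}$ and the trace $\tau(f)=f(1)$. Let $e_K$ be the characteristic
function of $K$ divided by $\vol(K)$, and put $\calh(G,K)=e_K\calh(G)e_K$. An
$(m,n)$-matrix $a$ over $\calh(G,K)$ defines by left convolution an operator
$(e_KL^2(G))^n\to(e_KL^2(G))^m$. Its kernel $\ker(a)$ is a unitary representation under right
translation. The \emph{dimension} $\dim\ker(a)$ is the value of $\tau$ on the orthogonal
projection onto $\ker(a)$. We write $\Lambda(G)$ for the subgroup of $\IR$ generated by the
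numbers $1/\vol(U)$, where $U$ is a compact open subgroup. A \emph{Plancherel component}
consists of the irreducible summands of the representations parabolically induced from the
unitary unramified twists of one square-integrable representation of a Levi subgroup.

Let $(W,S)$ be a Coxeter system with $S$ finite. A \emph{multiparameter} is a family
$q=(q_s)_{s\in S}$ of positive real numbers with $q_s=q_t$ for conjugate $s$ and $t$. The
\emph{Iwahori--Hecke algebra} $\calh(W,q)$ has a $\IC$-basis $(T_w)_{w\in W}$ with
$T_vT_w=T_{vw}$ whenever $\ell(vw)=\ell(v)+\ell(w)$, and $(T_s-q_s)(T_s+1)=0$. We put
$T_w^*=T_{w^{-1}}$ and $\tau(T_w)=\delta_{w,1}$. The Hilbert space completion is denoted by
$L^2_q(W)$ and the von Neumann algebra by $\caln(W,q)$. Kernels and their dimensions are
defined as before. A subset $J\subseteq S$ is \emph{spherical} if the special subgroup $W_J$
is finite. Then $\calh(W_J,q)$ is a finite-dimensional $C^*$-algebra whose simple modules are
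indexed by the irreducible characters $\chi$ of $W_J$. A minimal projection of type $\chi$ has
trace $1/c_\chi(q)$, where $c_\chi$ is the \emph{Schur element}, see~\cite{GP}. These traces
generate the subgroup $\Lambda_q(W)$ of $\IR$.

We call $(W,S)$ \emph{affine} if all its irreducible factors are affine. The \emph{class
$\calc$} is the smallest class with the following two properties. It contains every product of
a finite and an affine Coxeter system, where either factor may be trivial. It contains
$W=W_{J_1}*_{W_{J_0}}W_{J_2}$ whenever $S=J_1\cup J_2$, the set $J_0=J_1\cap J_2$ is
spherical, and $(W_{J_1},J_1)$ and $(W_{J_2},J_2)$ belong to $\calc$. Thus $\PGL_2(\IZ)$
belongs to $\calc$, and by~\cite{MT} so does every virtually free Coxeter group. Reflection
complexes and their \emph{weighted $L^2$-Betti numbers} $b^i_q$ are recalled in
Subsection~\ref{subsec:weighted}.

The Strong Atiyah Conjecture for a discrete group says that dimensions of kernels of matrices
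over the group ring lie in the group generated by the inverse orders of the finite subgroups.
Assertion~(ii) of each theorem is the corresponding statement for Hecke algebras. It is
optimal, since every generator of $\Lambda(G)$ and of $\Lambda_q(W)$ occurs as a dimension.
Assertion~(i) corresponds to the center-valued conjecture studied in~\cite{KLS}.

The problem for Hecke algebras goes back to Davis, Dymara, Januszkiewicz and
Okun~\cite[Section~7]{DDJO}. They proved that $b^i_q(\calu)$ is continuous in $q$ and asked
whether it is piecewise rational. Okun and Scott~\cite{OkS} formulated a Hecke algebra version
of the Strong Atiyah Conjecture and proved it for the infinite dihedral group. We also recall
work of Mogilski and Schreve on right-angled groups, for which we claim nothing new. For $q=1$
the affine case is due to Linnell~\cite{Lin}, and amalgams of groups along finite subgroups are
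treated by S\'anchez-Peralta~\cite{SP}. We know of no earlier proof for any irreducible affine
group other than $\widetilde A_1$ with $q\neq1$, or for any simple $p$-adic group of higher
rank. For the $L^2$-Betti numbers of $G$ itself see~\cite{PV}, and for those of $G$-spaces
see~\cite{PST}.

The Schur elements are Laurent polynomials with real coefficients in the $q_s$ and in the
square roots $\sqrt{q_sq_t}$ for the pairs with $6\le m_{st}<\infty$, see~\cite{GP}. So
Theorem~\ref{the:coxeter}~\ref{cox:rational} answers the question of~\cite{DDJO} positively for
all groups in $\calc$ without such pairs. This includes every irreducible affine type except
$\widetilde G_2$. For the remaining groups in $\calc$ we obtain piecewise rationality only in
these square roots and the $q_s$. We do not settle either problem for arbitrary Coxeter groups.

The key idea is taken from Bartels and L\"uck~\cite{BL-recipes}: the projective class group
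$K_0(\calh(G))$ is assembled from the stabilizers of the Bruhat--Tits building. Hence Euler
characteristics of finitely generated modules have the right denominators. Linnell~\cite{Lin}
used Moody's induction theorem~\cite{Moo} in this way for amenable groups, where higher
$L^2$-homology vanishes. For Hecke algebras it does not vanish, because of the discrete series
and the other lower-dimensional Plancherel components. We show that it is triangular on a
suitable set of modules, and that this suffices. Rational statements of a related kind
appear in~\cite{Dat,CH}, but they do not control denominators. The theorem of Bartels and
L\"uck does not cover affine Hecke algebras with arbitrary parameters, so we prove the
generation statement for them in Theorem~\ref{the:resolution}.

The proof of Theorem~\ref{the:padic} is completed in Section~\ref{sec:proof_padic} and that of
Theorem~\ref{the:coxeter} in Section~\ref{sec:proof_coxeter}. The sections are these:

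\setcounter{tocdepth}{1}
\tableofcontents

\section{Algebras with a Plancherel system}\label{sec:systems}

In this section $A$ is a unital complex $*$-algebra with a trace $\tau$. Modules are left
modules.

\begin{definition}[Plancherel system]\label{def:system}
A \emph{Plancherel system} for $(A,\tau)$ consists of a central subalgebra $Z\subseteq A$, a
finite set $\cald$, and the following data for each $d\in\cald$:
\begin{itemize}
\item a complex torus $\calt_d$, with ring of regular functions $\calo_d$ and maximal compact
subgroup $\calt_d^u$;
\item a finite measure $\mu_d$ on $\calt_d^u$ that is absolutely continuous with respect to the
Haar measure;
\item a finite-dimensional Hilbert space $E_d$ and a homomorphism of unital algebras
$\pi_d\colon A\to\End(E_d)\otimes\calo_d$, whose value at $t\in\calt_d$ is denoted by
$\pi_{d,t}$.
\end{itemize}
We require:
\begin{enumerate}[label=\textup{(P\arabic*)}]
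\item\label{P1} $Z$ is a finitely generated algebra, $A$ is a finitely generated $Z$-module,
and every finitely generated $A$-module has a finite resolution by finitely generated
projective modules;
\item\label{P2} $\pi_{d,t}$ is a $*$-representation for $t\in\calt_d^u$, and
$\tau(h)=\sum_d\int_{\calt_d^u}\tr\pi_{d,t}(h)\,d\mu_d(t)$ for $h\in A$;
\item\label{P3} $\pi_{d,t}$ is irreducible for $t$ in a dense Zariski open set. Thus $Z$ acts
by scalars, through a morphism $c_d\colon\calt_d\to\Spec Z$. This morphism is finite;
\item\label{P4} There is a real function $\nu$ on the closed points of $\Spec Z$ such that, for
each $d$, the function $\nu\circ c_d$ attains its minimum exactly on $\calt_d^u$;
\item\label{P5} $\Ext^n_A(\pi_{d,s},\pi_{e,t})=0$ for $s\in\calt_d^u$, $t\in\calt_e^u$ and
$n>\dim\calt_d$.
\end{enumerate}
\end{definition}

Let $\caln$ be the von Neumann algebra generated by $A$ on $L^2(A,\tau)$. For an
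$(m,n)$-matrix $a$ over $A$ let $p_a\in M_n(\caln)$ be the projection onto the kernel of
$a\colon L^2(A,\tau)^n\to L^2(A,\tau)^m$. Put $M_a=A^n/A^ma$. Then $\Hom_A(M_a,E)$ is the kernel
of $a\colon E^n\to E^m$ for every $A$-module $E$. We are going to prove

\begin{theorem}\label{the:system}
If $(A,\tau)$ has a Plancherel system, then the class $[p_a]$ lies in the image of
$K_0(A)\to K_0(\caln)$ for every matrix $a$ over $A$.
\end{theorem}

\subsection{Generic ranks}

Let $\IK_d$ be the field of fractions of $\calo_d$. Consider the $A$-modules
\[
I_d=E_d\otimes\calo_d,\qquad V_d=E_d\otimes\IK_d.
\]
Let $Y_d$ be the image of $c_d$, let $\mathfrak y_d\subseteq Z$ be its prime ideal, and let
$k_d$ be its function field. By~\ref{P3} the $A$-module $I_d$ is finitely generated,
$\dim Y_d=\dim\calt_d$, the extension $\IK_d/k_d$ is finite, and $V_d$ is the localization of
$I_d$ at $\mathfrak y_d$.

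Let $M$ be a finitely generated $A$-module with a resolution $P_*$ as in~\ref{P1}. Then
$\Hom_A(P_*,I_d)$ is a bounded complex of finitely generated projective $\calo_d$-modules. Its
generic fiber is $\Hom_A(P_*,V_d)$ and its fiber at $t$ is $\Hom_A(P_*,\pi_{d,t})$. Hence
\begin{equation}\label{eq:generic}
\dim_{\IK_d}\Ext_A^n(M,V_d)=\dim_\IC\Ext^n_A(M,\pi_{d,t})
\end{equation}
for all $n$ and all $t$ in a dense Zariski open subset of $\calt_d$. Such a subset meets
$\calt_d^u$ in a set of full Haar measure. Define the \emph{generic rank}
\[
r_d(M)=\dim_{\IK_d}\Hom_A(M,V_d).
\]
On projective modules it induces a homomorphism $r_d\colon K_0(A)\to\IZ$.

Let $Q_d=k_d\cdot\pi_d(A)\subseteq\End_{\IK_d}(V_d)$. This is a finite-dimensional
$k_d$-algebra, namely the localization of $A/\ker\pi_d$ at $\mathfrak y_d$. By~\ref{P3} and
Burnside's theorem it spans $\End_{\IK_d}(V_d)$ over $\IK_d$. So two non-zero ideals of $Q_d$
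have non-zero product, and $Q_d$ is simple. Let $S_d$ be its simple module, and let $l_d(M)$ be
the length of $Q_d\otimes_AM$. Since $V_d$ is a non-zero $Q_d$-module, we get
\begin{equation}\label{eq:length}
r_d(M)=n_d\cdot l_d(M),\qquad\text{where } n_d=\dim_{\IK_d}\Hom_{Q_d}(S_d,V_d)\ge1.
\end{equation}
We write $d\sim e$ if $\ker\pi_d=\ker\pi_e$. In this case $Y_d=Y_e$, $Q_d=Q_e$ and $l_d=l_e$.

\subsection{Vanishing of higher extensions}

\begin{lemma}\label{lem:vanishing}
Suppose that $\dim\calt_e\ge\dim\calt_d$.
\begin{enumerate}
\item\label{van:support} If $Y_e\ne Y_d$ and $\mathfrak y_dM=0$, then $\Ext^n_A(M,V_e)=0$ for
all $n\ge0$;
\item\label{van:higher} We have $\Ext^n_A(I_d,V_e)=0$ for $n\ge1$;
\item\label{van:hom} If $d\sim e$, then $\Hom_A(\pi_{d,s},\pi_{e,t})\neq0$ for some
$s\in\calt_d^u$ and $t\in\calt_e^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{van:support} For dimension reasons $Y_e$ is not contained in $Y_d$. An element of
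$\mathfrak y_d\setminus\mathfrak y_e$ is central, annihilates $M$, and acts invertibly on $V_e$.
\\[1mm]
\ref{van:higher} We can assume $Y_e=Y_d$. Fix $t\in\calt_e^u$ such that~\eqref{eq:generic}
holds for $I_d$ and $V_e$, and put $B^n=\Ext^n_A(I_d,\pi_{e,t})$. These are
finite-dimensional $\calo_d$-modules, and they vanish for large $n$.

The algebra $Z$ acts on $B^n$ through $c_d$, and it also acts by the character $c_e(t)$. So
every point $s$ of the support of $B^n$ satisfies $c_d(s)=c_e(t)$. By~\ref{P4} the point
$c_e(t)$ minimizes $\nu$ on $Y_e=Y_d$, and therefore $s\in\calt_d^u$.

Suppose that the largest $m$ with $B^m\ne0$ is positive, and choose $s$ in the support of
$B^m$. Put $k=\dim\calt_d$. The maximal ideal of $s$ is generated by a regular sequence
$x_1,\dots,x_k$. For $I^{(j)}=I_d/(x_1,\dots,x_j)I_d$ we have exact sequences
\[
0\to I^{(j-1)}\xrightarrow{x_j}I^{(j-1)}\to I^{(j)}\to0.
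\]
Induction over $j$ shows that $\Ext^n_A(I^{(j)},\pi_{e,t})$ vanishes for $n>m+j$ and equals
$B^m/(x_1,\dots,x_j)B^m$ for $n=m+j$. Since $I^{(k)}=\pi_{d,s}$, Nakayama's lemma gives
$\Ext_A^{m+k}(\pi_{d,s},\pi_{e,t})\neq0$. This contradicts~\ref{P5}.
\\[1mm]
\ref{van:hom} Both $V_d$ and $V_e$ are non-zero sums of copies of $S_d$. Hence
$\Hom_A(I_d,V_e)\ne0$, and so $B^0\neq0$. Choose a non-zero element of $B^0$ that is killed by
the maximal ideal of a point $s$. It is a map $\pi_{d,s}\to\pi_{e,t}$, and we have seen that
$s\in\calt_d^u$.
\end{proof}

\subsection{Triangularity}

Let $\cald_0\subseteq\cald$ be a set of representatives for $\sim$.

\begin{proposition}\label{prop:surjective}
The homomorphism $(l_d)_{d\in\cald_0}\colon K_0(A)\to\IZ^{\cald_0}$ is surjective.
\end{proposition}

\begin{proof}
For $d\in\cald_0$ choose a finitely generated $A$-submodule $L_d\subseteq S_d$ that spans $S_d$
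over $k_d$. Its localization at $\mathfrak y_d$ is $S_d$, so $l_d(L_d)=1$. Let
$P_*\to L_d$ be a resolution as in~\ref{P1}, and put $x_d=\sum_i(-1)^i[P_i]\in K_0(A)$.
By~\eqref{eq:length},
\[
n_e\cdot l_e(x_d)=\sum_n(-1)^n\dim_{\IK_e}\Ext_A^n(L_d,V_e).
\]
Consider $e\in\cald_0$ with $\dim\calt_e\ge\dim\calt_d$. If $Y_e\ne Y_d$, the right hand side
is zero by Lemma~\ref{lem:vanishing}~\ref{van:support}.

Suppose $Y_e=Y_d$. Then $V_e$ is a module over the localization of $A$ at $\mathfrak y_d$, so
$\Ext_A^n(M,V_e)$ depends only on the localization of $M$. The localization $V_d$ of $I_d$ is a
non-zero sum of copies of $S_d$. Hence Lemma~\ref{lem:vanishing}~\ref{van:higher} implies
$\Ext^n_A(L_d,V_e)=0$ for $n\ge1$, and we get $l_e(x_d)=l_e(L_d)$. For $e\ne d$ this number is
zero. Indeed, $S_d$ and $S_e$ are simple modules over the localization of $A$, and they have
different annihilators in $A$.

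If we order $\cald_0$ by $\dim\calt_d$, the integral matrix $(l_e(x_d))$ is therefore
triangular with ones on the diagonal.
\end{proof}

\subsection{The center-valued trace}

\begin{proof}[Proof of Theorem~\ref{the:system}]
By~\ref{P2} we can identify $\caln$, together with its trace, with the weak closure of the
image of $A$ in $\bigoplus_d L^\infty(\calt_d^u,\mu_d)\otimes\End(E_d)$. As $A$ has countable
dimension, a central element $z\in\caln$ commutes with $\pi_{d,t}(A)$ for almost all $t$.
By~\ref{P3} it is given by scalar functions $z_d$.

For large $c$, the projection $p_a$ is the strong limit of the powers of $1-a^*a/c$. So its
value at almost every $t\in\calt_d^u$ is the projection onto $\ker\pi_{d,t}(a)$. This has rank
$r_d(M_a)$ by~\eqref{eq:generic}. Thus
\begin{equation}\label{eq:trace}
\tau(zp_a)=\sum_d r_d(M_a)\int_{\calt_d^u}z_d\,d\mu_d.
\end{equation}
In the same way, an idempotent matrix $\varepsilon$ over $A$ satisfies
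$\tau(z\varepsilon)=\sum_dr_d([\varepsilon])\int z_d\,d\mu_d$.

By Proposition~\ref{prop:surjective} and~\eqref{eq:length} there is $x\in K_0(A)$ with
$r_d(x)=r_d(M_a)$ for all $d\in\cald$. Every such $x$ has the same center-valued trace as
$p_a$. The center-valued trace is injective on $K_0$ of a finite von Neumann algebra, so $x$
maps to $[p_a]$.
\end{proof}

\section{A review of projective class groups and Plancherel formulas}\label{sec:review}

We collect the published results on which the proofs rest. Let $G$ be as in
Theorem~\ref{the:padic}. The group $K_0(\calh(G))$ is the colimit of the groups
$K_0(\calh(G,K))$ as $K$ shrinks. The following is part
of~\cite[Theorem~1.1~(iii)]{BL-recipes}, which builds on~\cite{BL-FJ}.

\begin{theorem}[Bartels--L\"uck]\label{the:BL}
The group $K_0(\calh(G))$ is generated by the images of the groups $K_0(\calh(U))$, where $U$
runs through the compact open subgroups of $G$.
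\end{theorem}

\subsection{Reductive $p$-adic groups}\label{subsec:review_padic}

By~\cite[2.13, 3.4 and 3.9]{BD} there are arbitrarily small compact open subgroups $K$ with the
following properties. The functor $V\mapsto V^K$ identifies a finite product of Bernstein
blocks with the category of modules over $A=\calh(G,K)$. The center $Z$ of $A$ is the ring of
regular functions on the variety of cuspidal supports in these blocks, and $A$ is a finitely
generated $Z$-module. We call such $K$ \emph{good}, and we take them inside a fixed special
maximal compact subgroup. Smooth representations of $G$ have finite cohomological
dimension~\cite{Ber}.

Let $P$ be a parabolic subgroup with Levi factor $M$, and let $\delta$ be an irreducible
square-integrable representation of $M$ with unitary central character. Let $\calt$ be the torus
of unramified characters of $M$. The normalized induced representations $i_P^G(\delta\otimes t)$
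for $t\in\calt$ are realized on one pre-Hilbert space, on which $\calh(G)$ acts by operators
that depend polynomially on $t$. They are unitary for $t\in\calt^u$. We use the following
results of Harish-Chandra, proved in~\cite{Wal}.
\begin{itemize}
\item The representation $i_P^G(\delta\otimes t)$ is irreducible for generic $t$
(Proposition~IV.2.2).
\item Two representations $i_P^G(\delta)$ and $i_{P'}^G(\delta')$ have a common summand only if
$(M,\delta)$ and $(M',\delta')$ are conjugate (Proposition~III.4.1).
\item Choose one pair $d=(M,\delta)$ for each Plancherel component. Only finitely many of the
induced families have non-zero $K$-fixed vectors, and
$f(1)=\sum_d\int_{\calt_d^u}\tr i_P^G(\delta\otimes t)(f)\,d\mu_d(t)$ for $f\in\calh(G)$, where
$\mu_d$ has a continuous non-negative density (Theorems~VIII.1.1 and~VIII.1.2).
\end{itemize}
Let $\cald$ be this finite set of pairs, and put $\pi_{d,t}=i_P^G(\delta\otimes t)^K$.

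\subsection{Affine Hecke algebras}\label{subsec:review_affine}

Let $W$ be affine, with translation lattice $L$ and finite Weyl group $W_{\mathrm f}$. The
algebra $A=\calh(W,q)$ is free of rank $|W_{\mathrm f}|$ over the Bernstein subalgebra
$\IC[L]$, and its center is $Z=\IC[L]^{W_{\mathrm f}}$, see~\cite{Lus}. A simple module contains
an eigenvector of $\IC[L]$, so its dimension is at most $|W_{\mathrm f}|$.

Opdam's Plancherel theorem~\cite{Opd}, see also~\cite{DO}, holds for all positive parameters.
It provides a finite set $\cald$ of pairs $d=(P,\delta)$. Here $P$ is a set of simple roots and
$\delta$ is a discrete series representation of the affine Hecke algebra of the semisimple root
datum generated by $P$. The torus $\calt_d$ consists of the characters of $L$ that are trivial
on $L\cap\IQ P$. The induced representations $\pi_{d,t}=\pi(P,\delta,t)$ form an algebraic
family, are generically irreducible, and satisfy~\ref{P2} for finite absolutely continuous
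measures $\mu_d$. The central character of $\pi_{d,t}$ is the $W_{\mathrm f}$-orbit of
$r_\delta t$, where $r_\delta$ does not depend on $t$ and $\log|r_\delta|$ is orthogonal to
$\log|t|$ for all $t\in\calt_d$.

\subsection{Extensions of tempered representations}

Opdam and Solleveld~\cite{OS13} compute $\Ext^n(\pi,\pi')$ for irreducible tempered
representations. They do this both for affine Hecke algebras with positive parameters and for
reductive groups over non-Archimedean local fields of any characteristic. If $\pi$ is a summand
of $\pi_{d,s}$, then these groups vanish unless $\pi'$ is also a summand of $\pi_{d,s}$. In that
case they are the invariants of an $R$-group in a tensor product, one factor of which is the
$n$-th exterior power of a vector space of dimension $\dim\calt_d$. We need only the following
consequence.

\begin{theorem}[Opdam--Solleveld]\label{the:OS}
In the situations of Subsections~\ref{subsec:review_padic} and~\ref{subsec:review_affine},
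condition~\ref{P5} holds.
\end{theorem}

\section{Proof of Theorem~\ref{the:padic}}\label{sec:proof_padic}

\begin{lemma}\label{lem:padic_system}
For good $K$ the data of Subsection~\ref{subsec:review_padic} form a Plancherel system for
$\calh(G,K)$. Moreover, $d\sim e$ implies $d=e$.
\end{lemma}

\begin{proof}
Conditions~\ref{P1}, \ref{P2} and~\ref{P5} and generic irreducibility were recalled in
Section~\ref{sec:review}.

Let $d=(M,\delta)$ and let $(M',\sigma)$ be the cuspidal support of $\delta$. Then $c_d(t)$ is
the class of $(M',\sigma\otimes t|_{M'})$. Restriction of unramified characters from $M$ to $M'$
has finite kernel, and the torus of unramified characters of $M'$ is finite over $\Spec Z$.
This proves~\ref{P3}.

Fix a Weyl invariant inner product on the space of real characters of a maximal split torus.
For a cuspidal datum $(M',\sigma)$ with $M'$ standard, let $\operatorname{Re}\sigma$ be the
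vector in this space given by the absolute value of the central character. Put
$\nu(M',\sigma)=\|\operatorname{Re}\sigma\|^2$. If $(M',\sigma)$ is the cuspidal support of
$\delta$, then $\operatorname{Re}\sigma$ is orthogonal to the real characters of $M$, because
$\delta$ has unitary central character. Hence
$\nu(c_d(t))=\|\operatorname{Re}\sigma\|^2+\|\operatorname{Re}t\|^2$, which proves~\ref{P4}.

The last claim follows from Lemma~\ref{lem:vanishing}~\ref{van:hom}
and~\cite[Proposition~III.4.1]{Wal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:padic}]
Choose a good subgroup $K'\subseteq K$ and put $A=\calh(G,K')$. Adding the rows of
$(e_{K'}-e_K)\cdot1_n$ to $a$ gives a matrix over $A$ with the same kernel, which we again call
$a$. Let $\caln(G)$ be the group von Neumann algebra. The von Neumann algebra of $(A,\tau)$ is
$e_{K'}\caln(G)e_{K'}$.
\\[1mm]
\ref{padic:stable} By Theorem~\ref{the:system} and Lemma~\ref{lem:padic_system}, the class
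$[p_a]$ is the image of some $x\in K_0(A)$. By Theorem~\ref{the:BL} there is a compact open
subgroup $K''\subseteq K'$ such that
\[
x=[\varepsilon_+]-[\varepsilon_-]\quad\text{in } K_0(\calh(G,K'')),
\]
where $\varepsilon_\pm$ are diagonal matrices whose entries are minimal projections in the Hecke
algebras of compact open subgroups. Projections over the finite von Neumann algebra
$e_{K''}\caln(G)e_{K''}$ are equivalent if their classes in $K_0$ agree. So
$p_a\oplus\varepsilon_-$ is equivalent to $\varepsilon_+$. For a minimal projection
$\varepsilon\in\calh(U)$, the representation $\varepsilon L^2(G)$ is induced from the irreducible
representation $\varepsilon L^2(U)$ of $U$. This proves assertion~\ref{padic:stable}.
\\[1mm]
\ref{padic:dim} Such an $\varepsilon$ has trace $\dim_\IC(\varepsilon L^2(U))/\vol(U)$. Hence
$\tau(K_0(A))\subseteq\Lambda(G)$, and in particular $\dim\ker(a)\in\Lambda(G)$.
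By~\eqref{eq:trace} the dimensions for fixed $K$ lie in the group generated by the finitely many
numbers $\mu_d(\calt_d^u)$. They also lie in $\Lambda(G)\subseteq\IQ\cdot\vol(K)^{-1}$. So they
generate a cyclic group.
\\[1mm]
\ref{padic:betti} The Hilbert chain modules $C_i$ are finite sums of representations
$e_UL^2(G)$, and the differentials $\partial_i$ are given by matrices over $\calh(G)$. After
adding rows as above, assertion~\ref{padic:dim} applies to each $\ker\partial_i$. The $i$-th
Betti number is $\dim\ker\partial_i+\dim\ker\partial_{i+1}-\dim C_{i+1}$.
\\[1mm]
\ref{padic:mass} We can assume that $\Theta$ corresponds to some $d\in\cald$, since otherwise
the integral is zero. The integral then equals $r_d(Ae_K)\mu_d(\calt_d^u)$. By
Proposition~\ref{prop:surjective} and Lemma~\ref{lem:padic_system} there is $x\in K_0(A)$ with
$r_d(x)=r_d(Ae_K)$ and $r_e(x)=0$ for $e\ne d$. So the integral is $\tau(x)\in\Lambda(G)$.
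\end{proof}

\section{The projective class group of an affine Hecke algebra}\label{sec:affine}

Let $W$ be affine and abbreviate $H=\calh(W,q)$. There is a reduced root system $\Phi$ of linear
forms on a Euclidean space $E$ such that $W=L\rtimes W_{\mathrm f}$ is generated by the
reflections in the hyperplanes $\{\alpha=k\}$ for $\alpha\in\Phi$ and $k\in\IZ$. These
hyperplanes decompose $E$ into open cells. Let $C$ be the fundamental alcove and let $\Sigma$ be
the set of cells in its closure. The stabilizer $W_\sigma$ of $\sigma\in\Sigma$ is a finite
special subgroup that fixes $\sigma$ pointwise. Put $H_\sigma=\calh(W_\sigma,q)$.

\begin{theorem}\label{the:resolution}
Every finitely generated $H$-module $M$ has a resolution
\[
0\to\bigoplus_{\substack{\sigma\in\Sigma\\ \dim\sigma=\dim E}}H\otimes_{H_\sigma}M_\sigma
\to\cdots\to
\bigoplus_{\substack{\sigma\in\Sigma\\ \dim\sigma=0}}H\otimes_{H_\sigma}M_\sigma\to M\to0
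\]
with finite-dimensional $H_\sigma$-modules $M_\sigma$. In particular, $K_0(H)$ is generated by
the classes of projections in the algebras $H_\sigma$.
\end{theorem}

For finite-dimensional $M$ this is due to Opdam and Solleveld~\cite{OS09}, in analogy with
Schneider and Stuhler~\cite{SS}. For $q=1$ the statement about $K_0$ is a case of Moody's
theorem~\cite{Moo}. We use a Rees ring, in the spirit of Quillen's theorem on filtered
rings~\cite{Qui} and of Bezrukavnikov's geometric filtration~\cite{Bez}.

\subsection{A filtration}

For a cell $\sigma$ and $\alpha\in\Phi$, the integer $\fl{\alpha(x)}$ is the same for all
$x\in\sigma$. We denote it by $\fl{\alpha(\sigma)}$. For cells $\sigma$ and $\eta$ define
\[
\rho(\sigma,\eta)=\max_{\alpha\in\Phi}\bigl(\fl{\alpha(\eta)}-\fl{\alpha(\sigma)}\bigr).
\]
The function $\rho$ is $W$-invariant and satisfies the triangle inequality. It is non-negative,
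as one sees by adding the terms for $\alpha$ and $-\alpha$. If $\sigma'$ is a face of $\sigma$,
then $\rho(\sigma',\sigma)=0$. For $n\ge0$ the union of the cells $\sigma$ with
$\rho(\sigma,\eta)\le n$ is
\begin{equation}\label{eq:ball}
B(\eta,n)=\{x\in E\mid\alpha(x)\ge\fl{\alpha(\eta)}-n\text{ for all }\alpha\in\Phi\}.
\end{equation}
This is a non-empty compact convex subcomplex of $E$.

\begin{lemma}\label{lem:bruhat}
If $\sigma,\eta\in\Sigma$ and $v\le w$ in the Bruhat order, then
$\rho(\sigma,v\eta)\le\rho(\sigma,w\eta)$.
\end{lemma}

\begin{proof}
We can assume $v=rw$, where $r$ is the reflection in a hyperplane separating $C$ from $wC$.
Write $r(x)=x-f(x)\beta^\vee$, where $f=\beta-k$ is non-positive on $\overline C$ and
non-negative on $w\overline C$. Choose $x\in\sigma$, $x'\in w\eta$ and $\alpha\in\Phi$.

If $\alpha(\beta^\vee)\ge0$, then $\alpha(rx')\le\alpha(x')$. Hence
$\fl{\alpha(rx')}-\fl{\alpha(x)}\le\rho(\sigma,w\eta)$.

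If $\alpha(\beta^\vee)<0$, then $\alpha(rx)\le\alpha(x)$. Hence
$\fl{\alpha(rx')}-\fl{\alpha(x)}\le\rho(r\sigma,rw\eta)=\rho(\sigma,w\eta)$.
\end{proof}

For $\sigma,\eta\in\Sigma$ let $F_n(\sigma,\eta)\subseteq H$ be the span of the $T_w$ with
$\rho(\sigma,w\eta)\le n$. These spaces are finite-dimensional and their union is $H$. The
product $T_uT_w$ is a linear combination of the $T_{uv}$ with $v\le w$. So
Lemma~\ref{lem:bruhat} and the triangle inequality give
\[
F_m(\sigma,\eta)\cdot F_n(\eta,\zeta)\subseteq F_{m+n}(\sigma,\zeta).
\]
Let $R$ be the graded ring of $(\Sigma\times\Sigma)$-matrices over the polynomial ring $H[y]$
whose $(\sigma,\eta)$-entry lies in $\bigoplus_{n\ge0}F_n(\sigma,\eta)y^n$. We denote the matrix
units by $e_{\sigma\eta}$. The degree zero part of $R$ contains $H_\sigma e_{\sigma\sigma}$, and
it contains $e_{\sigma'\sigma}$ for every face $\sigma'$ of $\sigma$.

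\begin{lemma}\label{lem:noetherian}
The ring $R$ is left Noetherian.
\end{lemma}

\begin{proof}
We use the alcove walk basis, compare~\cite{Goe}. For $u\in W$ and $s\in S$ we have
$T_{us}=T_uT_s^{\pm1}$. So if $s_1\cdots s_k$ is a reduced word for $w$, then
$T_u^{-1}T_{uw}=T_{s_1}^{\pm1}\cdots T_{s_k}^{\pm1}$. It follows that
\begin{equation}\label{eq:triangular}
T_u^{-1}T_{uw}\in\IC^\times\cdot T_w+\sum_{v<w}\IC\cdot T_v.
\end{equation}
Let $t_\lambda$ be the translation by $\lambda\in L$. If $\lambda$ is dominant and $uC$ lies in
the dominant Weyl chamber, then counting hyperplanes shows
$\ell(t_\lambda u)=\ell(t_\lambda)+\ell(u)$. Hence the element
\[
\theta_w=T_{t_\kappa}^{-1}T_{t_\kappa w}
\]
is independent of $\kappa$ for sufficiently dominant $\kappa\in L$. Cancelling
$T_{t_{\kappa+\lambda}}$ gives $\theta_{t_\lambda}\theta_w=\theta_{t_\lambda w}$ for all
$\lambda\in L$. By~\eqref{eq:triangular} and Lemma~\ref{lem:bruhat}, the $\theta_w$ with
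$\rho(\sigma,w\eta)\le n$ form a basis of $F_n(\sigma,\eta)$.

Consider the monoid
\[
\Gamma=\{(\lambda,n)\in L\times\IZ\mid\alpha(\lambda)\le n\text{ for all }\alpha\in\Phi\}.
\]
It is finitely generated by Gordan's lemma. The diagonal matrices
$\theta_{t_\lambda}y^n\cdot 1$ with $(\lambda,n)\in\Gamma$ span a subring of $R$ isomorphic to
the Noetherian ring $\IC[\Gamma]$. As a left module over this subring, $R$ is a finite direct sum
indexed by $\sigma,\eta\in\Sigma$ and $u\in W_{\mathrm f}$. The corresponding summand has as
basis the elements $\theta_{t_\lambda u}y^ne_{\sigma\eta}$ with
\[
\alpha(\lambda)+\fl{\alpha(u\eta)}-\fl{\alpha(\sigma)}\le n\quad\text{for all }\alpha\in\Phi.
\]
For large $c$, sending this element to $(\lambda,n+c)$ identifies the summand with an ideal of
$\IC[\Gamma]$. So $R$ is a finitely generated left $\IC[\Gamma]$-module.
\end{proof}

\subsection{Cellular chain complexes}

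Orient the cells of $E$ in a $W$-invariant way, with positively oriented vertices. Let
$[\sigma:\sigma']$ be the incidence numbers. For a graded $R$-module $N$, the space
$N_n(\sigma)=e_{\sigma\sigma}N_n$ is an $H_\sigma$-module. Define a chain complex of $H$-modules
by
\[
C^n_i(N)=\bigoplus_{\sigma\in\Sigma,\ \dim\sigma=i}H\otimes_{H_\sigma}N_n(\sigma),\qquad
\partial(h\otimes x)=\sum_{\sigma'}[\sigma:\sigma']\cdot h\otimes e_{\sigma'\sigma}x.
\]
The functor $C^n_*$ is exact, because $H$ is free over $H_\sigma$.

Let $\overline N$ be the colimit of the spaces $N_n(C)$ along multiplication by $y$. It is an
$H$-module, and $N\mapsto\overline N$ is exact. An element $x\in N_n(\sigma)$ determines the
class $\overline x\in\overline N$ of $y^me_{C\sigma}x$ for large $m$. The formula
$h\otimes x\mapsto h\overline x$ defines a natural augmentation $C_*^n(N)\to\overline N$.

\begin{lemma}\label{lem:free}
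Let $N$ be the module $Re_{\eta\eta}$, graded so that its generator has degree $b$. Then
$C^n_*(N)\to\overline N=H$ is a resolution for every $n\ge b$.
\end{lemma}

\begin{proof}
We have $N_n(\sigma)=F_{n-b}(\sigma,\eta)$. Since
$\rho(\sigma,v\eta)=\rho(v^{-1}\sigma,\eta)$, this is a free left $H_\sigma$-module. It has one
basis element $T_v$ for each cell $v^{-1}\sigma$ of $B(\eta,n-b)$ in the orbit of $\sigma$,
where $v$ is the shortest element of $W_\sigma v$. Hence the elements
\[
\beta(v^{-1}\sigma)=T_v^{-1}\otimes T_v
\]
form an $H$-basis of $H\otimes_{H_\sigma}N_n(\sigma)$. A similar change of basis is used
in~\cite{OS09}.

For $u\in W_\sigma$ we have $T_{uv}=T_uT_v$. So the formula for $\beta(v^{-1}\sigma)$ holds for
every representative of the coset $W_\sigma v$. This implies
\[
\partial\beta(v^{-1}\sigma)=\sum_{\sigma'}[\sigma:\sigma']\cdot\beta(v^{-1}\sigma').
\]
The augmentation sends $\beta$ of each vertex to $1$. Thus the augmented complex is the
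augmented cellular chain complex of the convex set~\eqref{eq:ball} with coefficients in $H$.
It is therefore exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:resolution}]
Choose generators $m_1,\dots,m_k$ of $M$, and put
$N_n(\sigma)=\sum_jF_n(\sigma,C)m_j$. This defines a finitely generated graded $R$-module $N$
with $\overline N=M$. By Lemma~\ref{lem:noetherian} there is a resolution $P_*\to N$ in which
every $P_j$ is a finite sum of modules as in Lemma~\ref{lem:free}. Let $n$ be at least as large
as the degrees of the generators of $P_0,\dots,P_{\dim E+1}$.

By exactness of $C^n_*$, the total complex of $C^n_*(P_*)$ has the same homology as
$C^n_*(N)$. By Lemma~\ref{lem:free}, its augmentation to $\overline{P_*}$ is an isomorphism on
homology in degrees $\le\dim E$. Now $\overline{P_*}$ is a resolution of $M$, and $C^n_*(N)$ is
concentrated in degrees $\le\dim E$. Hence $C_*^n(N)$ is a resolution of $M$.

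Its terms are finitely generated and projective, since each $H_\sigma$ is a finite-dimensional
$C^*$-algebra. Applying this to projective $M$ gives the statement about $K_0(H)$.
\end{proof}

\section{Amalgams along finite special subgroups}\label{sec:amalgams}

Suppose that $S=J_1\cup J_2$, that $J_0=J_1\cap J_2$ is spherical, and that
$W=W_{J_1}*_{W_{J_0}}W_{J_2}$. Put $H=\calh(W,q)$ and $H_i=\calh(W_{J_i},q)$. Regard
$\caln_i=\caln(W_{J_i},q)$ as a subalgebra of $\caln=\caln(W,q)$.

The next lemma is a variant of Linnell's Fredholm module argument for free groups~\cite{Lin}.
It is close to the description of atoms in free probability with amalgamation in~\cite{BBL}.

\begin{lemma}\label{lem:intersection}
Let $p_i\in M_n(\caln_i)$ be projections for $i=1,2$. Then there is a projection
$\varepsilon\in M_n(H_0)$ such that in $K_0(\caln)$
\[
[p_1\wedge p_2]=[p_1\wedge\varepsilon]+[p_2\wedge\varepsilon]-[\varepsilon].
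\]
\end{lemma}

\begin{proof}
Let $\Omega\subseteq W\setminus W_{J_0}$ be the set of elements whose reduced form in the
amalgam ends with a letter from $W_{J_1}$. Under left multiplication, $\Omega$ is invariant
under $W_{J_2}$ and $\Omega\cup W_{J_0}$ is invariant under $W_{J_1}$. Let $\Pi$ and $\Pi_0$ be
the orthogonal projections of $L^2_q(W)^n$ that keep the coordinates in $\Omega$ and in
$W_{J_0}$ respectively. Since $T_sT_w\in\IC T_w+\IC T_{sw}$, the operator $\Pi$ commutes with
$M_n(\caln_2)$, and $\Pi+\Pi_0$ commutes with $M_n(\caln_1)$.

Put $p=p_1\wedge p_2$. The image of $\Pi_0p$ is a right $H_0$-submodule of $H_0^n$. So it equals
$\varepsilon H_0^n$ for a projection $\varepsilon\in M_n(H_0)$.

We claim that $p\le\varepsilon$. Let $\xi$ be in the image of $p$ and let $h\in H$. Then $\xi h$
is also in the image of $p$, and hence
\[
\Pi_0\bigl((1-\varepsilon)\xi h\bigr)=(1-\varepsilon)\Pi_0(\xi h)=0.
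\]
Looking at the coefficient of $T_1$, we see that each component of $(1-\varepsilon)\xi$ is
orthogonal to $h^*$. As $h$ is arbitrary, the claim follows.

Put $p_i'=p_i\wedge\varepsilon\in M_n(\caln_i)$ and $p'=1-(p_1'\vee p_2')$. Then
$p=p_1'\wedge p_2'$, and we have $p_i'p=p$ and $p'p_i'=0$. Therefore
\[
p'\Pi p=p'p_2'\Pi p=0,\qquad p'(\Pi+\Pi_0)p=p'p_1'(\Pi+\Pi_0)p=0.
\]
Subtracting gives $p'\Pi_0p=0$. So $p'$ annihilates $\varepsilon H_0^n$. Since $T_1$ is a
separating vector for $\caln$, this means $p'\varepsilon=0$. Thus $p_1'\vee p_2'=\varepsilon$.
The lemma now follows from Kaplansky's formula
$[p_1'\wedge p_2']+[p_1'\vee p_2']=[p_1']+[p_2']$.
\end{proof}

We say that a matrix over a Hecke algebra has \emph{type $(n,k)$} if it has $n$ columns and its
entries are linear combinations of the $T_w$ with $\ell(w)\le k$.

\begin{lemma}\label{lem:linearization}
Let $a$ be a matrix of type $(n,k)$ over $H$. Put $n'=n\cdot|\{w\in W\mid\ell(w)\le k\}|$. Then
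there are matrices $b_i$ of type $(n',1)$ over $H_i$, for $i=1,2$, such that
$[p_a]=[p_{b_1}\wedge p_{b_2}]$ in $K_0(\caln)$.
\end{lemma}

\begin{proof}
Write $a=\sum_wa_wT_w$ with complex matrices $a_w$. Consider the following equations for a
family $(\xi_w)_{\ell(w)\le k}$ of vectors in $L^2_q(W)^n$:
\[
\sum_wa_w\xi_w=0,\qquad
\xi_{sw}=T_s\xi_w\quad\text{for }s\in S\text{ with }\ell(w)<\ell(sw)\le k.
\]
The map $\xi\mapsto(T_w\xi)_w$ is a bounded $\caln$-linear bijection from $\ker(a)$ onto the
space of solutions. By polar decomposition the two projections are equivalent. Let $b_1$
consist of the first equation and of the equations with $s\in J_1$, and let $b_2$ consist of
the others.
\end{proof}

\section{Proof of Theorem~\ref{the:coxeter}}\label{sec:proof_coxeter}

\subsection{A uniform statement}

Let $\calk(W)$ be the free abelian group on the pairs $(J,\chi)$, where $J$ is spherical and
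$\chi$ is an irreducible character of $W_J$. It does not depend on $q$. Sending $(J,\chi)$ to
the class of a minimal projection of type $\chi$ defines a homomorphism
$\iota_q\colon\calk(W)\to K_0(\calh(W,q))$. For $x\in\calk(W)$ put $\tau_x(q)=\tau(\iota_q(x))$.
This is an integral linear combination of the functions $1/c_\chi(q)$.

\begin{proposition}\label{prop:uniform}
Let $(W,S)$ belong to $\calc$, and fix $n$ and $k$. Then there is a finite set
$\Xi\subseteq\calk(W)$ with the following property. For every $q$ and every matrix $a$ of type
$(n,k)$ over $\calh(W,q)$ there is $x\in\Xi$ such that $\iota_q(x)$ maps to
$[p_a]\in K_0(\caln(W,q))$.
\end{proposition}

\begin{proof}
The claim is obvious for the trivial group.

Suppose that $W$ is affine. We check that the data of Subsection~\ref{subsec:review_affine} form
a Plancherel system. Condition~\ref{P1} follows from Theorem~\ref{the:resolution},
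and~\ref{P5} is Theorem~\ref{the:OS}. The morphism $c_d$ is the composite of a closed embedding
into the torus $\Hom(L,\IC^\times)$ with the quotient map by $W_{\mathrm f}$, so it is finite.
For~\ref{P4} put $\nu(W_{\mathrm f}t)=\|\log|t|\|^2$.

The map $\iota_q$ is surjective by Theorem~\ref{the:resolution}. So
Proposition~\ref{prop:surjective} shows that the system of linear equations
\[
r_d(\iota_q(x))=r_d(M_a),\qquad d\in\cald,
\]
has a solution $x\in\calk(W)$. By the proof of Theorem~\ref{the:system}, every solution has the
required property. Since $\dim E_d\le|W_{\mathrm f}|$, the coefficients of these equations are
integers between $0$ and $|W_{\mathrm f}|$. The right hand sides are integers between $0$ and
$n|W_{\mathrm f}|$. So only finitely many sets of equations occur as $q$ and $a$ vary. Choose
one solution for each of them, and let $\Xi$ be the set of these solutions.

Next let $W=W'\times W''$ with $W'$ trivial or affine and $W''$ finite. Then $\calh(W,q)$ is the
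product of the algebras $M_{\chi(1)}(\calh(W',q))$ over the irreducible characters $\chi$ of
$W''$, and the same holds for the von Neumann algebras. Apply the claim for $W'$ in each
factor. The tensor product of a minimal projection of $\calh(W_J,q)$, for $W_J\subseteq W'$
finite, with one of $\calh(W'',q)$ is a minimal projection of $\calh(W_J\times W'',q)$. So the
claim holds for $W$.

Finally let $W$ be an amalgam as in Section~\ref{sec:amalgams}, and suppose that the claim holds
for $W_{J_1}$ and $W_{J_2}$. Lemmas~\ref{lem:linearization} and~\ref{lem:intersection} give
\[
[p_a]=[p_{b_1}\wedge\varepsilon]+[p_{b_2}\wedge\varepsilon]-[\varepsilon]
\]
for a projection $\varepsilon\in M_{n'}(H_0)$. The projection $p_{b_i}\wedge\varepsilon$ is the
kernel projection of the matrix obtained by adding the rows of $1-\varepsilon$ to $b_i$. This
matrix has entries in $H_i$ and is of type $(n',|W_{J_0}|)$. So the first two terms come from
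fixed finite subsets of $\calk(W_{J_1})$ and $\calk(W_{J_2})$. The class $[\varepsilon]$ comes
from a fixed finite subset of $\calk(W_{J_0})$. All three groups are subgroups of $\calk(W)$.
\end{proof}

Assertions~\ref{cox:stable} and~\ref{cox:dim} of Theorem~\ref{the:coxeter} follow at once.

\subsection{Weighted $L^2$-Betti numbers}\label{subsec:weighted}

Let $X$ be a finite $CW$-complex with subcomplexes $(X_s)_{s\in S}$. Assume that
$S(c)=\{s\mid c\subseteq X_s\}$ is spherical for every cell $c$. The associated \emph{proper
cocompact reflection complex} $\calu$ is obtained from $W\times X$ by identifying $(w,x)$ with
$(ws,x)$ for $x\in X_s$.

For spherical $J$ let $\varepsilon_J$ be the projection that is a positive multiple of
$\sum_{w\in W_J}T_w$. Up to the anti-automorphism $T_w\mapsto T_{w^{-1}}$ and constant
rescaling of the summands, the weighted cochain complex of~\cite[Section~7]{DDJO} is
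\[
C^i=\bigoplus_{\dim c=i}\varepsilon_{S(c)}L^2_q(W).
\]
The components of its differential $\delta^i$ are the inclusions multiplied by the incidence
numbers of $X$. The number $b_q^i(\calu)$ is the dimension of its $i$-th reduced cohomology. It
is a continuous function of $q$ by~\cite[Section~7]{DDJO}.

\begin{proof}[Proof of Theorem~\ref{the:coxeter}~\ref{cox:rational}]
After adding the rows $1-\varepsilon_{S(c)}$, the space $\ker\delta^i$ is the kernel of a matrix
over $\calh(W,q)$ whose type does not depend on $q$. We have
\[
b^i_q(\calu)=\dim\ker\delta^i+\dim\ker\delta^{i-1}-\dim C^{i-1}.
\]
By Proposition~\ref{prop:uniform} there are finitely many distinct functions $f_1,\dots,f_m$ of
the form $\tau_x$ such that $b^i_q(\calu)\in\{f_1(q),\dots,f_m(q)\}$ for every $q$.

These functions are semi-algebraic and real analytic on the connected space of
multiparameters. So the set where their values are pairwise different is open, dense and
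semi-algebraic. It has finitely many components. By continuity, $b^i_q(\calu)$ agrees with a
single $f_j$ on each of them.
\end{proof}

\section{Two examples}

\begin{example}[$\widetilde A_2$]
Let $W$ be of type $\widetilde A_2$ with parameter $q>1$, and put $P=(1+q)(1+q+q^2)$. The
minimal projections in a Hecke algebra of type $A_2$ have traces $1/P$, $(q+q^2)/P$ and
$q^3/P$. These numbers generate $\Lambda_q(W)$.

There are three Plancherel families. They are the principal series, the representations induced
from the Steinberg representation in rank one, and the Steinberg representation. In them the
three projections have ranks $(1,2,1)$, $(0,1,1)$ and $(0,0,1)$ respectively. If $r_2$, $r_1$
and $r_0$ are the generic ranks of $M_a$ in the three families, then~\eqref{eq:trace} becomes
\[
\dim\ker(a)=\frac{r_2+r_1\,(q^2+q-2)+r_0\,(q-1)^2(q+1)}{P}.
\]
\end{example}

\begin{example}[Closed subgroups]
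Theorem~\ref{the:BL} holds for all closed subgroups of reductive $p$-adic groups~\cite{BL-FJ},
but Theorem~\ref{the:padic} does not. The lamplighter group $\IZ/2\wr\IZ$ is the group of
matrices $\left(\begin{smallmatrix}y^n&f\\0&1\end{smallmatrix}\right)$ with $n\in\IZ$ and
$f\in\mathbb F_2[y,y^{-1}]$. Completing at $y=0$ and at $y=\infty$ embeds it as a discrete
subgroup of $\GL_2(F)\times\GL_2(F)$ for $F=\mathbb F_2((y))$. All its finite subgroups are
$2$-groups, but its group ring contains an element whose kernel has dimension $1/3$,
see~\cite{GLSZ}. So generation of $K_0$ by compact open subgroups does not by itself imply the
Strong Atiyah Conjecture.
\end{example}

\begin{thebibliography}{99}

\bibitem{BL-FJ} A.~Bartels and W.~L\"uck. Algebraic $K$-theory of reductive $p$-adic groups.
Preprint, arXiv:2306.03452, 2023.

\bibitem{BL-recipes} A.~Bartels and W.~L\"uck. Recipes to compute the algebraic $K$-theory of
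Hecke algebras of reductive $p$-adic groups. Preprint, 2023.

\bibitem{BBL} S.~Belinschi, H.~Bercovici, and W.~Liu. The atoms of the free additive convolution
of two operator-valued random variables. Preprint, 2019.

\bibitem{BD} J.~Bernstein. Le ``centre'' de Bernstein (r\'edig\'e par P.~Deligne). In
\emph{Repr\'esentations des groupes r\'eductifs sur un corps local}. Hermann, Paris, 1984.

\bibitem{Ber} J.~Bernstein. Representations of $p$-adic groups. Lecture notes, Harvard
University, 1992.

\bibitem{Bez} R.~Bezrukavnikov. \emph{Homological properties of representations of $p$-adic
groups related to geometry of the group at infinity}. Ph.D. thesis, Tel Aviv University, 1998.

\bibitem{CH} D.~Ciubotaru and X.~He. Cocenters and representations of affine Hecke algebras.
\emph{J. Eur. Math. Soc.}, 19, 2017.

\bibitem{Dat} J.-F. Dat. On the $K_0$ of a $p$-adic group. \emph{Invent. Math.}, 140, 2000.

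\bibitem{DDJO} M.~W. Davis, J.~Dymara, T.~Januszkiewicz, and B.~Okun. Weighted $L^2$-cohomology
of Coxeter groups. \emph{Geom. Topol.}, 11, 2007.

\bibitem{DO} P.~Delorme and E.~Opdam. The Schwartz algebra of an affine Hecke algebra.
\emph{J. Reine Angew. Math.}, 625, 2008.

\bibitem{GP} M.~Geck and G.~Pfeiffer. \emph{Characters of finite Coxeter groups and
Iwahori--Hecke algebras}. Oxford University Press, 2000.

\bibitem{Goe} U.~G\"ortz. Alcove walks and nearby cycles on affine flag manifolds.
\emph{J. Algebraic Combin.}, 26, 2007.

\bibitem{GLSZ} R.~I. Grigorchuk, P.~Linnell, T.~Schick, and A.~\.Zuk. On a question of Atiyah.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 331, 2000.

\bibitem{KLS} A.~Knebusch, P.~Linnell, and T.~Schick. On the center-valued Atiyah conjecture for
$L^2$-Betti numbers. \emph{Doc. Math.}, 22, 2017.

\bibitem{Lin} P.~Linnell. Division rings and group von Neumann algebras. \emph{Forum Math.}, 5,
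1993.

\bibitem{Lus} G.~Lusztig. Affine Hecke algebras and their graded version. \emph{J. Amer. Math.
Soc.}, 2, 1989.

\bibitem{MT} M.~Mihalik and S.~Tschantz. Visual decompositions of Coxeter groups. \emph{Groups
Geom. Dyn.}, 3, 2009.

\bibitem{Moo} J.~A. Moody. Brauer induction for $G_0$ of certain infinite groups.
\emph{J. Algebra}, 122, 1989.

\bibitem{OkS} B.~Okun and R.~Scott. The Atiyah conjecture for the Hecke algebra of the infinite
dihedral group. Preprint, arXiv:1202.6285, 2012.

\bibitem{Opd} E.~Opdam. On the spectral decomposition of affine Hecke algebras. \emph{J. Inst.
Math. Jussieu}, 3, 2004.

\bibitem{OS09} E.~Opdam and M.~Solleveld. Homological algebra for affine Hecke algebras.
\emph{Adv. Math.}, 220, 2009.

\bibitem{OS13} E.~Opdam and M.~Solleveld. Extensions of tempered representations. \emph{Geom.
Funct. Anal.}, 23, 2013.

\bibitem{PST} H.~D. Petersen, R.~Sauer, and A.~Thom. $L^2$-Betti numbers of totally disconnected
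groups and their approximation by Betti numbers of lattices. \emph{J. Topol.}, 11, 2018.

\bibitem{PV} H.~D. Petersen and A.~Valette. $L^2$-Betti numbers and Plancherel measure.
\emph{J. Funct. Anal.}, 266, 2014.

\bibitem{Qui} D.~Quillen. Higher algebraic $K$-theory I. In \emph{Algebraic $K$-theory I},
Lecture Notes in Mathematics 341. Springer, 1973.

\bibitem{SP} P.~S\'anchez-Peralta. Universal localization, Atiyah conjectures and graphs of
groups. Preprint, 2024.

\bibitem{SS} P.~Schneider and U.~Stuhler. Representation theory and sheaves on the Bruhat--Tits
building. \emph{Publ. Math. IH\'ES}, 85, 1997.

\bibitem{Wal} J.-L. Waldspurger. La formule de Plancherel pour les groupes $p$-adiques
(d'apr\`es Harish-Chandra). \emph{J. Inst. Math. Jussieu}, 2, 2003.

\end{thebibliography}

\end{document}
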